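\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathcal{H}^n}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\textbf{A short proof of smooth approximation for minimising constant-mean-curvature hypersurfaces with isolated singularities}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bellettini and Leskas proved that, near an isolated singularity with a regular tangent cone, the boundary of a minimiser of the prescribed-mean-curvature functional is a limit of smooth minimising boundaries with the same constant mean curvature. We give a short proof of their theorem, based on comparison with translated and dilated minimisers. It needs no boundary analysis for the Plateau problem and no maximum principle at singular points. It also does not assume the Hardt--Simon theorem, so the case of zero mean curvature is proved along with the others.
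\end{abstract}

\section{Introduction}

From ambient dimension $8$ onwards, an area-minimising hypersurface can have singular points, the first example being the Simons cone \cite{BDG}. Hardt and Simon \cite{HS} discovered that an isolated singularity with a regular tangent cone disappears when the boundary data are pushed to one side. Their proof rests on a classification of the minimisers that lie on one side of such a cone. In ambient dimension $8$ a density-drop argument can take the place of this classification, and generic regularity is now known up to ambient dimension $11$, see \cite{CMS, CMSW}.

Bellettini and Leskas \cite{BL} extended the local smoothing result of \cite{HS} to hypersurfaces of constant mean curvature (CMC). Smoothings of this type are used in \cite{BMS, MN}, and Leskas \cite{Les} has recently adapted the method of \cite{BL} to one-sided minimisers. The purpose of this note is to give a simpler proof of the main theorem of \cite{BL}.

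\medskip

For $\lambda\in\R$ and a bounded open set $W\subset\R^{n+1}$, let
\[J_\lambda(D;W)=\Per_W(D)-\lambda|D\cap W|,\]
where $|\cdot|$ is Lebesgue measure. A set $E$ with finite perimeter in $W$ is a \emph{minimiser} of $J_\lambda$ in $W$ if $J_\lambda(E;W)\le J_\lambda(D;W)$ whenever $D\triangle E\subset\subset W$. A minimiser in $\R^{n+1}$ is a set that minimises in every ball. We write $\partial^*E$ for the reduced boundary and $\nu_E$ for the inward unit normal. A cone is \emph{regular} if, away from its vertex, it is smooth and has multiplicity one. We begin with the statement in dimension $8$.

\begin{thm}[\cite{BL}]
\label{thm:dim8}
Let $\lambda\in\R$, and let $E$ be a minimiser of $J_\lambda$ in a ball $\hat B\subset\R^8$ with centre $p$. Then there are a ball $B\subset\subset\hat B$ centred at $p$ and sets of finite perimeter $E_j\subset E\cap\hat B$ such that:
\begin{enumerate}[label=(\roman*)]
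\item $T_j=\overline{\partial^*E_j}\cap B$ is a smoothly embedded hypersurface with mean curvature vector $\lambda\nu_{E_j}$;
\item $E_j\to E$ in $L^1(B)$, and $T_j\to\partial^*E\cap B$ as currents, as varifolds, in Hausdorff distance, and smoothly on compact subsets of $B\setminus\{p\}$;
\item $E_j$ minimises $J_\lambda(\cdot\,;\hat B)$ among all sets that agree with $E_j$ outside $B$.
\end{enumerate}
\end{thm}

In higher dimensions one has to make an assumption on the singularity.

\begin{thm}[\cite{BL}]
\label{thm:main}
Let $n\ge7$ and $\lambda\in\R$, and let $E$ be a minimiser of $J_\lambda$ in a ball $\hat B\subset\R^{n+1}$ with centre $p$. Suppose that $p$ is an isolated singular point of $\overline{\partial^*E}$, and that some varifold tangent cone to $\partial^*E$ at $p$ is regular. Then the conclusions of Theorem \ref{thm:dim8} hold.
\end{thm}

\begin{rem}
Theorem \ref{thm:dim8} is a consequence of Theorem \ref{thm:main}. If $p$ is not singular, take $B$ small and $E_j=E\cap B'$ for a slightly larger ball $B'$. If $p$ is singular, the hypotheses of Theorem \ref{thm:main} hold automatically in $\R^8$, see (M1) below.
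\end{rem}

\begin{rem}
The proof is the same for every sign of $\lambda$. Passing to complements therefore gives approximation from the outside of $E$ as well.
\end{rem}

The proof in \cite{BL} has three parts. First, a Plateau problem is solved in a ball, and the sheeting theorem of \cite{BW} is used to keep the solution away from the boundary sphere. Second, the solution is shown to miss $p$. This is done through a singular maximum principle for CMC hypersurfaces, which relies on the corresponding principle for minimal hypersurfaces \cite{Ilm}, on a linearisation near the singular point, and on the classification of positive Jacobi fields. Third, a blow up reduces smoothness to \cite[Theorem 2.1]{HS}.

\medskip

Our argument runs as follows. As boundary condition we take the set of points of $E$ at depth greater than $t$. Every translate of the solution by a vector shorter than $t$ then lies in $E$ near the boundary, hence everywhere, by cut and paste. So the solution stays at distance at least $t$ from $p$ (Proposition \ref{prop:plateau}). This replaces the first two parts above.

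Next we blow up at the largest scale at which the solution either differs from $E$ by a small fixed fraction of volume or has a singular point. The limit is close to the tangent cone and lies on one side of it. Positive Jacobi fields on the cone decrease radially, so the limit, unless it agrees with the cone, is strictly star-shaped in an annulus. The same cut and paste argument, now applied to dilations, carries this property inside the annulus. The boundary is then a Lipschitz graph, and hence smooth (Proposition \ref{prop:cone}). This replaces the third part.

We use no result of \cite{BL} or \cite{HS}. Beyond the textbook theory of minimisers and of elliptic equations, we quote two theorems: Simon's uniqueness of regular tangent cones \cite{Sim}, and Frankel's theorem \cite{Fra}, by which the link of such a cone is connected. Both facts are also used in \cite{BL}.

Several of the ideas are borrowed. The scheme of perturbing inwards and blowing up comes from \cite{HS, BL}, as does the cut and paste argument. Proposition \ref{prop:cone} is a weak form of \cite[Theorem 2.1]{HS}, and the use of Jacobi fields and star-shapedness to obtain smoothness originates there (see \cite{Wan} for star-shaped smoothings of arbitrary minimising cones). Comparison with translates is familiar from the gradient estimate for minimal graphs \cite[Chapter 12]{Giu}. Our proof does need two-sided minimality and the symmetries of $\R^{n+1}$, so it does not cover the result of \cite{Les} or Riemannian ambient spaces.

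\section{Minimisers and the CMC Plateau problem}
\label{sec:plateau}

We write $B_\rho=B_\rho(0)$, and convergence of sets means $L^1_{\mathrm{loc}}$ convergence. We shall use the following standard facts, for which see \cite[Chapters 21 and 26--28]{Mag}.

\begin{enumerate}[label=(M\arabic*)]
\item \emph{Regularity.} We identify a minimiser $E$ of $J_\lambda$ in $W$ with the set of its points of density one, so that a.e.\ inclusions between minimisers hold pointwise. In $W$, the set $E$ is open and $\partial E=\overline{\partial^*E}$. Away from a relatively closed singular set of Hausdorff dimension at most $n-7$, the boundary is a smooth hypersurface with mean curvature vector $\lambda\nu_E$. There is a constant $c$ with $\Hn(\partial E\cap B_\rho(x))\le c\rho^n$ for all $B_\rho(x)\subset\subset W$. If $n=7$, singular points are isolated and all tangent cones are regular.

\item \emph{Compactness.} If $F_j$ minimises $J_{\lambda_j}$ in $B_{R_j}$, with $\lambda_j\to0$ and $R_j\to\infty$, then a subsequence converges to a minimiser of perimeter (that is, of $J_0$) in $\R^{n+1}$.

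\item \emph{Convergence.} Suppose that minimisers $F_j$ of $J_{\lambda_j}$ in $W$ converge to a minimiser $F$ of $J_\lambda$ in $W$, and that $\lambda_j\to\lambda$. Then, locally in $W$, $\partial F_j\to\partial F$ as currents, as varifolds and in the Hausdorff sense. Near each regular point of $\partial F$ the convergence is smooth, with a single sheet. In particular, a limit in $W$ of singular points of $\partial F_j$ is a singular point of $\partial F$.
\end{enumerate}

In this section $W$ is a fixed ball of radius $R$, with $|\lambda|R<n$. All sets are regarded as subsets of $W$, and $J=J_\lambda(\cdot\,;W)$. Recall from \cite[Lemma 12.22]{Mag} that
\begin{equation}
\label{eq:submod}
J(D\cap D')+J(D\cup D')\le J(D)+J(D').
\end{equation}

\begin{lem}
\label{lem:comparison}
Let $E$ be a minimiser of $J_\lambda$ in $W$, and let $D$ have finite perimeter in $W$.
\begin{enumerate}[label=(\roman*)]
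\item If $D\triangle E\subset\subset W$ and $J(D)\le J(E)$, then $D=E$.
\item If $D\setminus E\subset\subset W$ and $J(D)\le J(D\cap E)$, then $D\subset E$. In particular, a minimiser $D$ in $W$ with $D\setminus E\subset\subset W$ is contained in $E$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Take the centre of $W$ as origin. By \eqref{eq:submod}, the sets $E^-=D\cap E$ and $E^+=D\cup E$ have the same energy as $E$, so both are minimisers in $W$. We must show that they are equal.

Let $S$ be the union of their singular sets. At a common point of $\partial E^-$ and $\partial E^+$ in $W\setminus S$, the two hypersurfaces are ordered and have the same inward normal and the same mean curvature. By Hopf's maximum principle they coincide near that point. It follows that
\[N=(\partial E^-\triangle\,\partial E^+)\cap(W\setminus S)\]
is a smooth hypersurface, closed in $W\setminus S$. Its mean curvature vector satisfies $|\vec H|=|\lambda|$, and $N\subset\subset W$.

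Given a small $\tau>0$, cover the compact set $S\cap\overline N$ by finitely many balls $B_{r_i}(x_i)$, centred on it, with $\sum r_i^{n-1}<\tau$. Let $\eta$ be the minimum of $1$ and the functions $r_i^{-1}\dist(\cdot,B_{r_i}(x_i))$. Then $\eta|_N$ has compact support, and the area bound in (M1) gives $\int_N(1-\eta+|\nabla^N\eta|)\le c'\tau$, with $c'$ independent of $\tau$. The divergence theorem on $N$, applied to the field $\eta x$, reads
\[\int_N\big(n\eta+x\cdot\nabla^N\eta\big)=-\int_N\eta\,x\cdot\vec H.\]
Letting $\tau\to0$ we obtain $n\Hn(N)\le|\lambda|R\,\Hn(N)$, so $N$ is empty. Hence $\chi_{E^+}$ and $\chi_{E^-}$ have the same distributional gradient in $W$. As they agree near $\partial W$, they are equal.

(ii) By \eqref{eq:submod} we have $J(D\cup E)\le J(E)$, and (i) gives $D\cup E=E$.
\end{proof}

We can now construct the approximating sets. No assumption on the singularities of $E$ is needed at this stage.

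\begin{Prop}
\label{prop:plateau}
Let $E$ be a minimiser of $J_\lambda$ in $W$, and let $B'\subset\subset W$ be a ball with $\Hn(\partial E\cap\partial B')=0$. There exist numbers $t_j>0$ and sets of finite perimeter $E_j\subset E$ such that $E_j$ minimises $J$ among the sets that agree with it outside $B'$, and
\[\dist(E_j,\partial E)\ge t_j,\qquad |E\setminus E_j|\to0.\]
\end{Prop}

\begin{proof}
Let $d=\dist(\cdot,\R^{n+1}\setminus E)$, recalling that $E\subset W$ is open. By the coarea formula we can choose $t_j\searrow0$, with $t_j<\dist(B',\partial W)$, such that $Z_j=\{d>t_j\}$ has finite perimeter. The direct method gives a minimiser $E_j$ of $J$ among the sets that agree with $Z_j$ outside $B'$. We identify $E_j$ with the set of its points of density one.

\medskip

\emph{Step 1. Separation.} Let $|v|<t_j$. Then $E_j+v\subset\subset W$ and $Z_j+v\subset E$, so that, up to a null set,
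\[(E_j+v)\setminus E\subset B'+v\subset\subset W.\]
In particular $E_j\cap(E-v)$ is a competitor for $E_j$. By translation invariance,
\[J(E_j+v)=J(E_j)\le J\big(E_j\cap(E-v)\big)=J\big((E_j+v)\cap E\big).\]
Lemma \ref{lem:comparison}(ii) yields $E_j+v\subset E$. Since this holds for all $|v|<t_j$, we have $d\ge t_j$ on $E_j$.

\medskip

\emph{Step 2. Convergence.} For sets $D,Z$ of finite perimeter, write $[D,Z]=(D\cap B')\cup(Z\setminus B')$. Denoting inner and outer traces on $\partial B'$ by $-$ and $+$, we have (see \cite[Chapter 2]{Giu})
\[\Per_W[D,Z]=\Per_{B'}(D)+\Per_{W\setminus\overline{B'}}(Z)+\int_{\partial B'}|\chi_D^--\chi_Z^+|\,d\Hn.\]
The outer traces of $Z_j$ and $E$ can differ only on $\partial E\cup\{0<d\le t_j\}$. This set meets $\partial B'$ in a set of $\Hn$-measure $\delta_j\to0$. Hence there are constants $c_j$, independent of $D$, with
\[\big|J([D,Z_j])-J([D,E])-c_j\big|\le\delta_j.\]
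The minimising property of $E_j$ gives $J([E_j,Z_j])\le J([E,Z_j])$, and therefore
\[J([E_j,E])\le J(E)+2\delta_j.\]
So the sets $[E_j,E]$ have bounded perimeter, and any subsequential limit $D$ satisfies $D\triangle E\subset B'$ and $J(D)\le J(E)$. By Lemma \ref{lem:comparison}(i), $D=E$. Thus $E_j\to E$ in $B'$. Outside $B'$ we have $E_j=Z_j\to E$.
\end{proof}

\section{Regular minimising cones and Jacobi fields}
\label{sec:cones}

Throughout this section $K\subset\R^{n+1}$ is an open cone that minimises perimeter, and $C=\partial K\setminus\{0\}$ is smooth and non-empty. The link $\Sigma=C\cap\partial B_1$ is connected, because any two closed minimal hypersurfaces of the sphere intersect \cite{Fra}. Let $\nu=\nu_K$, and let $A=-D\nu$ be the shape operator of $C$. In polar coordinates $x=r\omega$, the Jacobi operator of $C$ is
\[L_C=\Delta_C+|A|^2=\partial_r^2+\frac{n-1}{r}\,\partial_r+\frac1{r^2}\big(\Delta_\Sigma+|A_\Sigma|^2\big).\]
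We use the Harnack inequality and the Schauder estimates as in \cite[Chapters 6 and 8]{GT}.

The next lemma can be read off from the classification of positive Jacobi fields in \cite{HS, BL}. We prove it instead by an extremal argument, of a kind familiar from the study of positive solutions of periodic equations (compare \cite{Agm}).

\begin{lem}
\label{lem:jacobi}
If $w>0$ and $L_Cw=0$ on $C$, then $\partial_rw\le0$.
\end{lem}

\begin{proof}
By the Harnack and Schauder estimates, the positive solutions with $\max_\Sigma w=1$ form a compact subset of $C^2_{\mathrm{loc}}(C)$. So the quotient $\partial_rw(\omega)/w(\omega)$, taken over all positive solutions $w$ and all $\omega\in\Sigma$, attains a maximum $m$, say at $(w_0,\omega_0)$. Dilations preserve solutions, hence $r\partial_rw\le mw$ on all of $C$ for every positive solution $w$.

For the same reason $mw_0-r\partial_rw_0$ is a solution. It is non-negative and vanishes at $\omega_0$, so it vanishes identically. Thus $w_0=r^m\varphi(\omega)$ with $\varphi>0$. Integrating $L_Cw_0=0$ over $\Sigma$ gives
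\[m(m+n-2)\int_\Sigma\varphi=-\int_\Sigma|A_\Sigma|^2\varphi\le0,\]
and so $m\le0$.
\end{proof}

\begin{Prop}
\label{prop:cone}
There exists $\varepsilon\in(0,|K\cap B_1|)$ with the following property. Let $G\subset K$ minimise perimeter in $\R^{n+1}$, and suppose that
\begin{equation}
\label{eq:close}
|(K\setminus G)\cap B_\rho|\le\varepsilon\rho^{n+1}\quad\text{for all }\rho\ge1.
\end{equation}
Then either $G=K$ in $B_1$, or $\partial G$ has no singular points in $B_1$.
\end{Prop}

\begin{proof}
Otherwise there are perimeter minimisers $G_k\subset K$, with $G_k\to K$, for which both alternatives fail.

\medskip

\emph{Step 1. Star-shapedness in an annulus.} By (M3), on annuli that exhaust $\R^{n+1}\setminus\{0\}$, the boundary $\partial G_k$ is a normal graph $\{x+u_k(x)\nu(x)\}$ over $C$, with $u_k\to0$ in $C^\infty_{\mathrm{loc}}(C)$. We may take the domain of $u_k$ to be connected, and $u_k\ge0$ because $G_k\subset K$. Both the graph and $C$ are minimal. Subtracting their equations, we see that $u_k$ solves a linear homogeneous elliptic equation whose coefficients converge in $C^\infty_{\mathrm{loc}}(C)$ to those of $L_C$.

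For large $k$, the Harnack inequality shows that $u_k\equiv0$ or $u_k>0$. In the first case $G_k=K$ in $B_2\setminus B_1$, and Lemma \ref{lem:comparison}(ii) gives $G_k=K$ in $B_2$, which we have excluded. So $u_k>0$. Fix $\omega\in\Sigma$. By the Harnack and Schauder estimates, a subsequence of $u_k/u_k(\omega)$ converges in $C^2_{\mathrm{loc}}(C)$ to a positive solution of $L_Cw=0$. Lemma \ref{lem:jacobi} gives $w-r\partial_rw>0$. Hence
\[u_k-r\partial_ru_k>0\quad\text{on }C\cap(B_5\setminus B_{1/2})\]
for large $k$ in the subsequence. Fix such a $k$, and write $G=G_k$ and $u=u_k$.

At $y=x+u(x)\nu(x)$, the normal $\nu_G$ is a positive multiple of $\nu-(I-uA)^{-1}\nabla u$. Since $x\cdot\nu=0$ and $Ax=0$, the scalar product of this vector with $y$ equals $u-r\partial_ru$. By compactness, there is $\delta\in(0,1)$ such that
\begin{equation}
\label{eq:star}
y\cdot\nu_G(y)>\delta\quad\text{for all }y\in\partial G\cap(\overline{B_4}\setminus B_1).
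\end{equation}

\medskip

\emph{Step 2. Comparison with dilations.} For $|a|\le\delta$ and $0<s<\frac14$, let $\phi(y)=y+s(y-a)$ be the dilation with centre $a$ and ratio $1+s$. We claim that
\begin{equation}
\label{eq:dilation}
\phi(G)\cap B_3\subset G.
\end{equation}
Suppose that $y\in G$ and $\phi(y)\in B_3\setminus B_2$. The segment from $y$ to $\phi(y)$ has length less than $1$, so it lies in $B_4\setminus B_1$. If it met $\partial G$, then at the first such point $z$ we would have $(z-a)\cdot\nu_G(z)\le0$, contrary to \eqref{eq:star}. Hence $\phi(y)\in G$. This shows that $(\phi(G)\setminus G)\cap B_3\subset B_2$. As $\phi(G)$ minimises perimeter, \eqref{eq:dilation} follows from Lemma \ref{lem:comparison}(ii) with $W=B_3$ and $\lambda=0$.

\medskip

\emph{Step 3. Smoothness.} Let $q\in\partial G\cap B_1$. Given $y\in G\cap B_{\delta/2}(q)$ and $v\in B_{\delta/2}(q)$, we apply \eqref{eq:dilation} with $a=y-v$ and find that
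\[y+sv\in G\quad\text{for all }0<s<\tfrac14.\]
Thus, near $q$, the set $G$ is mapped into itself by all small translations in an open cone of directions. It is therefore the epigraph of a Lipschitz function in a neighbourhood of $q$. This function is a weak solution of the minimal surface equation, so it is smooth by the De Giorgi--Nash theorem and Schauder theory. Hence $\partial G$ has no singular points in $B_1$, contrary to the choice of $G_k$.
\end{proof}

\section{Approximation}
\label{sec:approx}

We quote one more result, due to Simon \cite[Section 7, Theorem 5]{Sim} (see also \cite{ESV}, which treats almost minimisers). \emph{If $E$ minimises $J_\lambda$ near $0\in\partial E$, and one tangent cone to $\partial^*E$ at $0$ is regular, then it is the only tangent cone at $0$.} By (M2) and (M3), every subsequential limit of $\rho^{-1}E$ as $\rho\to0$ is then a perimeter minimiser, equal to one of the two sides of this cone. Since $\rho^{-1}E$ depends continuously on $\rho$, the side is always the same. Thus
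\begin{equation}
\label{eq:tangent}
\rho^{-1}E\to K\quad\text{as }\rho\to0,
\end{equation}
where $K$ is as in Section \ref{sec:cones}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1. The approximating sequence.} Take $p=0$. Choose $W=B_R\subset\hat B$ such that $|\lambda|R<n$ and $0$ is the only singular point of $\partial E$ in $W$. By Sard's theorem there are radii $R_1<R_2<R$ such that the boundaries of $B=B_{R_1}$ and $B'=B_{R_2}$ are transverse to $\partial E$. Let $E_j$ and $t_j$ be given by Proposition \ref{prop:plateau}.

Conclusion (iii) holds by construction. Conclusion (ii) follows from (M3) applied in $B'$, with transversality giving the Hausdorff convergence up to $\partial B$. By (M1), conclusion (i) will hold, after discarding finitely many terms, once we show that $\partial E_j$ has no singular points in $B$ for large $j$.

\medskip

\emph{Step 2. The scale of separation.} Let $K$ be as in \eqref{eq:tangent}, and let $\varepsilon$ be given by Proposition \ref{prop:cone}. Consider the continuous functions
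\[f_j(\rho)=\rho^{-n-1}\,|(E\setminus E_j)\cap B_\rho|,\qquad 0<\rho\le R_1.\]
The set $E_j$ misses $B_{t_j}$, so for fixed $j$ we have $f_j(\rho)\to|K\cap B_1|>\varepsilon$ as $\rho\to0$. On the other hand, $f_j\to0$ locally uniformly on $(0,R_1]$ as $j\to\infty$. Hence for large $j$ there is a largest $\rho_j\in(0,R_1)$ with $f_j(\rho_j)=\varepsilon$. Moreover $f_j\le\varepsilon$ on $[\rho_j,R_1]$, and $\rho_j\to0$.

\medskip

\emph{Step 3. Blow up.} Suppose that, along a subsequence, $\partial E_j$ has a singular point $q_j\in B$. By (M3), $q_j\to0$. Set
\[\sigma_j=\max\{\rho_j,\,2|q_j|\},\]
so that $\sigma_j\to0$. The set $\sigma_j^{-1}E_j$ minimises $J_{\sigma_j\lambda}$ in $B_{R_2/\sigma_j}$. By (M2) and (M3), along a further subsequence $\sigma_j^{-1}E_j$ converges to a perimeter minimiser $G$, and $q_j/\sigma_j$ converges to a singular point $q\in\overline{B_{1/2}}$ of $\partial G$. By \eqref{eq:tangent} we have $G\subset K$ and
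\begin{equation}
\label{eq:limit}
|(K\setminus G)\cap B_\rho|=\rho^{n+1}\lim_{j\to\infty}f_j(\rho\sigma_j)\quad\text{for all }\rho>0.
\end{equation}
Since $\sigma_j\ge\rho_j$, condition \eqref{eq:close} holds. As $q$ is singular, Proposition \ref{prop:cone} forces $G=K$ in $B_1$.

But $\partial K$ is smooth away from the origin, so $q=0$. Therefore $\sigma_j=\rho_j$ for large $j$, and \eqref{eq:limit} gives $|(K\setminus G)\cap B_1|=\varepsilon>0$. This contradiction completes the proof.
\end{proof}

\begin{small}
\begin{thebibliography}{99}

\bibitem{Agm} S.~Agmon, \emph{On positive solutions of elliptic equations with periodic coefficients in $\R^n$, spectral results and extensions to elliptic operators on Riemannian manifolds}, in: Differential Equations (Birmingham, Ala., 1983), North-Holland, 1984, 7--17.

\bibitem{BL} C.~Bellettini, K.~Leskas, \emph{Smooth approximations for constant-mean-curvature hypersurfaces with isolated singularities}, arXiv:2410.05566.

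\bibitem{BMS} C.~Bellettini, K.~Marshall-Stevens, \emph{On isolated singularities and generic regularity of min-max CMC hypersurfaces}, arXiv:2307.10388.

\bibitem{BW} C.~Bellettini, N.~Wickramasekera, \emph{Stable CMC integral varifolds of codimension 1: regularity and compactness}, arXiv:1802.00377.

\bibitem{BDG} E.~Bombieri, E.~De Giorgi, E.~Giusti, \emph{Minimal cones and the Bernstein problem}, Invent. Math. 7 (1969), 243--268.

\bibitem{CMS} O.~Chodosh, C.~Mantoulidis, F.~Schulze, \emph{Generic regularity for minimizing hypersurfaces in dimensions 9 and 10}, arXiv:2302.02253.

\bibitem{CMSW} O.~Chodosh, C.~Mantoulidis, F.~Schulze, Z.~Wang, \emph{Generic regularity for minimizing hypersurfaces in dimension 11}, arXiv:2506.12852.

\bibitem{ESV} M.~Engelstein, L.~Spolaor, B.~Velichkov, \emph{(Log-)epiperimetric inequality and regularity over smooth cones for almost area-minimizing currents}, Geom. Topol. 23 (2019), 513--540.

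\bibitem{Fra} T.~Frankel, \emph{On the fundamental group of a compact minimal submanifold}, Ann. of Math. 83 (1966), 68--73.

\bibitem{GT} D.~Gilbarg, N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{Giu} E.~Giusti, \emph{Minimal Surfaces and Functions of Bounded Variation}, Birkh\"auser, 1984.

\bibitem{HS} R.~Hardt, L.~Simon, \emph{Area minimizing hypersurfaces with isolated singularities}, J. Reine Angew. Math. 362 (1985), 102--129.

\bibitem{Ilm} T.~Ilmanen, \emph{A strong maximum principle for singular minimal hypersurfaces}, Calc. Var. Partial Differential Equations 4 (1996), 443--467.

\bibitem{Les} K.~Leskas, \emph{Smooth approximation of one-sided minimizing CMC hypersurfaces with isolated singularities}, arXiv:2611.34080.

\bibitem{Mag} F.~Maggi, \emph{Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge University Press, 2012.

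\bibitem{MN} K.~Marshall-Stevens, G.~Niu, \emph{Isoperimetry of singular CMC hypersurfaces}, arXiv:2610.13423.

\bibitem{Sim} L.~Simon, \emph{Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math. 118 (1983), 525--571.

\bibitem{Wan} Z.~Wang, \emph{Mean convex smoothing of mean convex cones}, arXiv:2202.07851.

\end{thebibliography}
\end{small}

\end{document}
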